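\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{A Sharp Inversion Theorem for Stratonovich Signatures of Diffusion
and Semimartingale Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Stratonovich signature over $[0,1]$ of a diffusion with
locally Lipschitz coefficients determines its sample path if and only if the
process almost surely avoids the invariant curves that carry noise. The proof
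rests on a fact about arbitrary continuous semimartingales: almost surely, the
covariance has rank at most one on every tree-like piece. The same curves
account for all tree-like pieces of smooth equations driven by fractional
Brownian motion with $H>1/4$.
\end{abstract}

\section{Introduction}

The signature of a continuous path $X$ of bounded variation in $\R^N$ is the
tensor series
\[
S_{s,t}=1+\sum_{n\geqslant1}\int_{s<u_1<\cdots<u_n<t}
dX_{u_1}\otimes\cdots\otimes dX_{u_n}.
\]
It obeys Chen's identity $S_{s,t}=S_{s,u}\otimes S_{u,t}$. T. Lyons \cite{Ly}
extended the construction to rough paths. A continuous semimartingale is a
geometric $p$-rough path for $2<p<3$, and its signature is the series of its
iterated Stratonovich integrals \cite{FV}.

The inversion problem asks how much of $X$ can be read from the single series
$S_{0,1}$. A piece of path which is later retraced backwards leaves no mark on
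it. Apart from the parametrization, such tree-like pieces are all that is
lost. This was proved by B. Hambly and T. Lyons \cite{HL} for bounded
variation, and by H. Boedihardjo, X. Geng, T. Lyons and D. Yang \cite{BGLY} for
weakly geometric rough paths. X. Geng \cite{Ge} gave an algorithm which
reconstructs a rough path without tree-like pieces. These deterministic results
do not say whether a given random process has such pieces.

Y. Le Jan and Z. Qian \cite{LQ} showed that the signature of multidimensional
Brownian motion determines the sample path; a quasi-sure statement is in
\cite{BGLQ}. X. Geng and Z. Qian \cite{GQ} treated diffusions under three
assumptions: (A) the vector fields are $C_b^\infty$; (B) H\"ormander's
condition holds everywhere; (C) the noise is nowhere perpendicular to an axis
of some fixed orthonormal frame. H. Boedihardjo and X. Geng \cite{BG} isolated
abstract conditions under which the method works and checked them for a class
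of Gaussian processes. X. Geng and S. Wang \cite{GW} applied them to equations
driven by fractional Brownian motion, in the elliptic and step-two hypoelliptic
cases. These works give sufficient conditions, and rely on the existence of
densities.

In this paper we find the necessary and sufficient condition for diffusions
with locally Lipschitz coefficients. We also obtain an inversion theorem for
all continuous semimartingales whose covariance has rank at least two, and we
remove the restrictions on the vector fields in \cite{GW}. There are three
obstacles. First, a general semimartingale has neither densities nor the Markov
property. We use instead that a bounded betting strategy cannot make unbounded
gains from it. Secondly, this only shows that retraced arcs are rectifiable,
and we have to turn that into information about the covariance and the drift.
We do so with winding numbers at small scales. Finally, Lipschitz vector fields
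have no iterated Lie brackets, so the condition must be expressed and checked
without them.

\section{Main results and idea of the proof}

We work on a filtered probability space $(\Omega,(\mathcal H_t),P)$ satisfying
the usual conditions. Let $X$ be an $\R^N$-valued process on $[0,1]$ with
$X_0=0$ and signature path $S_t=S_{0,t}$. This path lives in the Polish space
$\mathbb T=\prod_{n\geqslant0}(\R^N)^{\otimes n}$, and its projection
$\pi(S_t)$ to the first level is $X_t$. Let $\mathcal F_1$ and $\mathcal G_1$
be the completions of $\sigma(X_t:t\leqslant1)$ and $\sigma(S_1)$.

We use the following results of \cite{BGLY} (Theorem 1.1 and Remark 1.1).

(T1) The signatures of weakly geometric $p$-rough paths form a real tree, in
which every signature path is continuous.

(T2) Such a rough path has trivial signature if and only if it factors through
a continuous loop in a real tree.

We write $[g,g']$ for the unique arc joining two signatures. The \emph{length}
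of an arc always means the length of the path in $\R^N$ obtained by applying
$\pi$ to it.

\begin{defn}
An interval $[s,t]$ is \emph{tree-like} if $S_s=S_t$. The path $X$ is
\emph{reduced} if $S$ is constant on every tree-like interval. The
\emph{reduced length} $\ell(s,t)\in[0,\infty]$ is the length of $[S_s,S_t]$.
\end{defn}

The next definition is the conclusion of the main theorem of \cite{GQ}.

\begin{defn}
$X$ has the \emph{inversion property} if there are $\mathcal G_1$-measurable
finite sequences $\mathcal T^{(n)}$ of points of $\mathbb Z^N$ such that, almost
surely, the polygon with vertices $\frac1n\mathcal T^{(n)}$ converges to $X$ in
trajectory. This means that the uniform distance to $X$, minimized over
parametrizations of the polygon, tends to zero.
\end{defn}

Let $W$ be a $d$-dimensional Brownian motion and consider the It\^o equation
\begin{equation}\label{sde}
dX_t=\sum_{\alpha=1}^dV_\alpha(X_t)\,dW^\alpha_t+b(X_t)\,dt,\qquad X_0=0.
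\end{equation}
For locally Lipschitz coefficients, the Stratonovich drift
$V_0=b-\frac12\sum_\alpha\nabla_{V_\alpha}V_\alpha$ is defined almost everywhere
on any curve to which $V_1,\dots,V_d$ are tangent.

\begin{defn}
A \emph{track} is an embedded open $C^1$ arc $\Gamma\subset\R^N$ such that
$V_1,\dots,V_d$ are tangent to $\Gamma$ and have no common zero on it, and
$V_0$ is tangent to $\Gamma$ almost everywhere for arc length. The union of all
tracks is denoted by $D$.
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Suppose that $V_1,\dots,V_d,b$ are locally Lipschitz and that the solution of
\eqref{sde} does not explode. The following are equivalent:

(a) almost surely, $X_t\notin D$ for all $t<1$;

(b) almost surely, $X$ is reduced;

(c) $X$ has the inversion property;

(d) $\mathcal F_1=\mathcal G_1$.
\end{thm}

\begin{rem}
Brackets of smooth fields tangent to a curve are tangent to it. So $D$ is empty
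as soon as the Lie algebra generated by $V_0,\dots,V_d$ spans at least two
dimensions at each point. Theorem \ref{main} therefore contains Theorems 2.1
and 2.2 of \cite{GQ}, where $N\geqslant2$, and shows that Assumption (C) is not
needed there.
\end{rem}

Now let $X$ be any continuous semimartingale. Put
$Q=\sum_i\langle X^i\rangle$, and let $\mu$ be the restriction of the measure
$dQ$ to the times at which the matrix $(d\langle X^i,X^j\rangle/dQ)_{ij}$ has
rank at least two.

\begin{thm}\label{semi}
For every continuous semimartingale the following hold almost surely.

(1) $\mu([s,t])=0$ for every tree-like interval $[s,t]$.

(2) If $Q$ is strictly increasing, then $X$ is reduced if and only if
$\ell(q,r)=\infty$ for all rationals $q<r$.
\end{thm}

\begin{cor}\label{cor}
(1) If almost surely $\mu$ charges every interval on which $X$ is not constant,
then $X$ is almost surely reduced and has the inversion property.

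(2) If the coefficients of \eqref{sde} are Borel and $V_1,\dots,V_d$ span at
least two dimensions at every point, then $\mathcal F_1=\mathcal G_1$ for every
weak solution on $[0,1]$.
\end{cor}

No condition is placed on the drift in part (1), which may be singular and path
dependent. Theorems \ref{main} and \ref{semi} might suggest that any
semimartingale with $Q$ strictly increasing is reduced unless it spends some
time on a $C^1$ curve. This is false, as Remark \ref{example} shows.

The last result concerns fractional noise. Here $S$ is the signature path of
the solution regarded as a rough path.

\begin{thm}\label{fbm}
Let $B$ be a $d$-dimensional fractional Brownian motion with $H\in(1/4,1)$, let
$V_0,\dots,V_d\in C_b^\infty$, and let $X$ solve the rough differential equation
\[
dX_t=\sum_{\alpha=1}^dV_\alpha(X_t)\,dB^\alpha_t+V_0(X_t)\,dt,\qquad X_0=0.
\]
Almost surely, $X$ is reduced if and only if $X_t\notin D$ for all $t<1$. In
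particular, $X$ has the inversion property when $D$ is empty, for instance when
$N\geqslant2$ and H\"ormander's condition of any step holds everywhere.
\end{thm}

\begin{rem}
We obtain $\mathcal T^{(n)}$ by a measurability argument. For an explicit
procedure one can apply the algorithm of \cite{Ge}, once the path is known to
be reduced. We do not estimate how many levels of the signature are needed for
a given accuracy. For equations of rank one with non-Lipschitz coefficients we
have only the criterion of Theorem \ref{semi}(2), and no condition on the
coefficients.
\end{rem}

As in \cite{BGLQ}, the aim is to exclude loops of the signature path. The proof
of Theorems \ref{main} and \ref{semi} has three steps.

(1) Step one: retraced arcs are rectifiable. The arc from $S_0$ to $S_q$ is
known at time $q$. If $S$ later runs back along it, it meets its points in a
known order. A gambler who always bets on the next displacement wins the length
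of the retraced part. That length is therefore finite, and it is of order
$\sqrt\delta$ over a time $\delta$.

(2) Step two: blowing up. By step one, on a tree-like interval the reduced
length over a typical time step $\delta$ is $O(\sqrt\delta)$ in mean. If the
covariance had rank two, the rescaled path would resemble planar Brownian
motion, which winds too much for this bound to hold. A drift transversal to the
noise is excluded in the same way.

(3) Step three: finding a track. For a diffusion, step two confines a tree-like
piece locally to an integral curve of the noise, and this curve must be a
track. Conversely, the signature cannot see oscillations along a track.

For Theorem \ref{fbm} we replace the first two steps by a transversality
argument.

\section{Proof of the main results}

\subsection{Retraced arcs are rectifiable}

In this subsection $X=M+A$ is a continuous semimartingale, and $|A|_t$ is the
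variation of $A$ on $[0,t]$. The range of $S$ carries the tree topology and the
topology of $\mathbb T$. Both are Hausdorff quotients of $[0,1]$ under $S$, so
they agree. Each set $S([u,v])$ is a compact subtree and contains $[S_u,S_v]$.

The first lemma is a use of the elementary half of the Bichteler--Dellacherie
characterization of semimartingales.

\begin{lem}\label{bet}
Let $o\leqslant q<r$ be deterministic times, and let $R_o(q,r)$ be the length
of the arc $[S_o,S_q]\cap S([q,r])$. Then $R_o(q,r)<\infty$ almost surely, and
\begin{equation}\label{gain}
E R_o(q,r)\leqslant2\big(E[Q_r-Q_q]\big)^{1/2}+E\big[|A|_r-|A|_q\big].
\end{equation}
\end{lem}

\begin{proof}
Consider the pairs $(\omega,\gamma)\in\Omega\times C([0,1];\mathbb T)$ such that
$\gamma$ is an injective path from $S_q$ to $S_o$ inside $S([o,q])$, or is the
constant path $S_q$ when $S_q=S_o$. This set is measurable for the product of
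$\mathcal H_q$ and the Borel $\sigma$-algebra, and it has nonempty sections.
Since $\mathcal H_q$ is complete, the measurable section theorem provides an
$\mathcal H_q$-measurable choice of $\gamma$. In particular $\ell(o,q)$ is a
random variable. The arc in the statement is $\gamma([0,u^*])$, where
$u^*=\max\{u:\gamma(u)\in S([q,r])\}$.

Fix $n$, and for $0\leqslant i\leqslant2^n$ set
\[
g_i=\gamma(i2^{-n}),\qquad\tau_i=\inf\{t\geqslant q:S_t=g_i\}\wedge r.
\]
These are stopping times. They are nondecreasing in $i$, because a path from
$S_q$ to $g_{i+1}$ passes through $g_i$. Let $e_i$ be the unit vector in the
direction of $\pi g_{i+1}-\pi g_i$, or zero if this difference vanishes. The
process $K=\sum_ie_i1_{(\tau_i,\tau_{i+1}]}$ is predictable and
$|K|\leqslant1$. If $i2^{-n}\leqslant u^*$, then $S_{\tau_i}=g_i$. Hence
\[
\sum_{i:\,(i+1)2^{-n}\leqslant u^*}|\pi g_{i+1}-\pi g_i|
\leqslant\sup_{q\leqslant t\leqslant r}\Big|\int_q^tK\cdot dX\Big|.
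\]
The left side increases to $R_o(q,r)$ as $n\to\infty$, so \eqref{gain} follows
from Doob's inequality. Stopping the integral when $Q+|A|$ reaches $m$ gives in
the same way $E[R_o(q,r);\,Q_r+|A|_r<m]\leqslant2\sqrt m+m$. This proves
finiteness.
\end{proof}

Call $(s,t)$ an \emph{excursion} if $s<t$, $S_s=S_t$ and $S_u\neq S_s$ for
$s<u<t$. A tree-like interval $[s,t]$ is the union of $\{u\in[s,t]:S_u=S_s\}$
and countably many excursions. Thus $X$ is reduced exactly when there is no
excursion.

\begin{lem}\label{finite}
Almost surely, $\ell(q,r)<\infty$ for every excursion $(s,t)$ and all rationals
$s<q<r<t$.
\end{lem}

\begin{proof}
Work on the event that all the lengths in Lemma \ref{bet} with rational
arguments are finite. Since $S_s\notin S([q,r])$, there is a rational
$o\in(s,q)$ such that $S([s,o])$ is disjoint from $S([q,r])$. Let $m$ be the
median of $S_o,S_q,S_r$, that is, the common point of the three arcs joining
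them. Then $[S_q,m]\subset[S_o,S_q]\cap S([q,r])$ has finite length.

The set $S([r,t])\cup S([s,o])$ is path connected and contains $S_r$ and $S_o$,
so it contains $[m,S_r]$. This arc lies in $S([q,r])$ and hence misses
$S([s,o])$. Therefore $[m,S_r]\subset[S_q,S_r]\cap S([r,1])$, which also has
finite length.
\end{proof}

\subsection{Winding numbers and a blow-up argument}

We need a lower bound for reduced length which survives uniform limits. For a
continuous planar path $z$ on $[0,1]$, let $\lambda(z)$ be the infimum of the
total variation $\Var(\gamma^1)$ over all paths $\gamma=(\gamma^1,\gamma^2)$
which are homotopic to $z$, with fixed end points, inside the range of $z$. Let
$\Lambda\leqslant\lambda$ be the lower semicontinuous envelope of $\lambda$ for
the uniform norm. Paths on other intervals are first reparametrized affinely.

The functional $\Lambda$ is translation invariant, and
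\begin{equation}\label{scale}
\Lambda(cz^1,\,c'z^1+c''z^2)=|c|\,\Lambda(z^1,z^2)\qquad\text{if }cc''\neq0.
\end{equation}
In the tree $S([u,v])$, the path $S|_{[u,v]}$ is homotopic to the arc
$[S_u,S_v]$. Consequently, for each $i$ and each continuous $f:\R^N\to\R$,
\begin{equation}\label{lower}
\Lambda\big((X^i,f(X))|_{[u,v]}\big)\leqslant\ell(u,v).
\end{equation}

The next lemma uses the heavy tail of Brownian winding, which goes back to
F. Spitzer \cite{Sp}.

\begin{lem}\label{wind}
Let $\beta=(\beta^1,\beta^2)$ be a standard planar Brownian motion on $[0,1]$.
Then $E\Lambda(\beta)=\infty$, and $\Lambda(\beta^1,\mathrm{id})=\infty$ almost
surely, where $\mathrm{id}(u)=u$.
\end{lem}

\begin{proof}
Given $z$, choose $z_k\to z$ uniformly and paths $\gamma_k$ admissible for
$\lambda(z_k)$ with $\Var(\gamma_k^1)\to\Lambda(z)$.

Let $\Theta(z,p)$ be the total change of the argument of $z-p$, for $p$ outside
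the range of $z$. Take $p=(x,1)$, and let $n_k(x)$ be the number of times at
which $\gamma^1_k=x$. Between two such times $\gamma_k$ stays in a half-plane
with $p$ on its boundary. So for large $k$,
\[
|\Theta(z_k,p)|=|\Theta(\gamma_k,p)|\leqslant\pi(n_k(x)+1),
\]
and $\Theta(z_k,p)\to\Theta(z,p)$. By Banach's indicatrix theorem,
$\int n_k(x)\,dx=\Var(\gamma_k^1)$. Fatou's lemma gives
\[
\int_0^1|\Theta(z,(x,1))|\,1_{\{(x,1)\notin z([0,1])\}}\,dx
\leqslant\pi(\Lambda(z)+1).
\]
Points are polar for $\beta$, so it suffices to show that
$E|\Theta(\beta,p)|=\infty$ for $p\neq0$. By the skew-product representation
\cite[Chapter V]{RY}, this expectation equals $\sqrt{2/\pi}\,E\sqrt J$, where
$J$ is the bracket at time $1$ of the local martingale $\log|\beta-p|$. If it
were finite, this local martingale would be a martingale. But rotational
averaging gives
\[
E\log|\beta_1-p|=E\log\max(|\beta_1|,|p|)>\log|p|.
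\]

Now let $z=(\beta^1,\mathrm{id})$ and fix $0<u_1<\dots<u_n<1$. For large $k$
the path $\gamma_k$ reaches the heights $u_1,\dots,u_n$ in this order. A point
of the range of $z_k$ at height $u_j$ is of the form $z_k(v)$ with
$|v-u_j|\leqslant\|z_k-z\|_\infty$, so its first coordinate tends to
$\beta^1_{u_j}$. Hence
$\Lambda(z)\geqslant\sum_j|\beta^1_{u_{j+1}}-\beta^1_{u_j}|$, and these sums
are unbounded.
\end{proof}

In the following proposition the process need only be defined from time $q$ on,
with an arbitrary initial position. Indeed, the lengths involved depend only on
$S_{q,\cdot}$.

\begin{prop}\label{blow}
Let $dX=\sigma_t\,dW+b_t\,dt$ with bounded progressive $\sigma$ and $b$, and put
$a_t=\sigma_t\sigma_t^T$. Let $Z=f(X)$ with $f:\R^N\to\R$ continuous, and fix
$q<r$. Almost surely on $\{\ell(q,r)<\infty\}$, for almost every $t\in[q,r]$:

(1) $\rank a_t\leqslant1$;

(2) if $a_t\neq0$ and $Z$ is differentiable at $t$, then $Z'_t=0$.
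\end{prop}

\begin{proof}
Fix $L<\infty$ and let $\mathcal E=\{\ell(q,r)\leqslant L\}$. Take a partition
$q=t_0<\dots<t_n=r$. Let $m_k$ be the median of $S_q,S_{t_k},S_{t_{k+1}}$, and
let $d_k$ and $u_k$ be the lengths of $[S_{t_k},m_k]$ and $[m_k,S_{t_{k+1}}]$.
Then
\[
d_k\leqslant R_q(t_k,t_{k+1}),\qquad\ell(q,t_{k+1})+d_k=\ell(q,t_k)+u_k.
\]
Induction, which needs no subtraction, gives $\sum u_k=\ell(q,r)+\sum d_k$.
Therefore
\[
\sum_k\ell(t_k,t_{k+1})\leqslant\ell(q,r)+2\sum_kR_q(t_k,t_{k+1}).
\]
Let $\delta<1$ and use the partition given by the points of $s+\delta\mathbb Z$.
By \eqref{gain}, the last sum has expectation at most $C\delta^{-1/2}$,
uniformly in $s$. Apply \eqref{lower} and integrate over $s\in[0,\delta)$. For
$z=(X^i,X^j)$ or $z=(X^i,Z)$ we obtain
\begin{equation}\label{mean}
\int_q^{r-\delta}E\Big[1_{\mathcal E}\,\delta^{-1/2}
\Lambda\big(z|_{[t,t+\delta]}\big)\Big]dt\leqslant L+2C.
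\end{equation}
By Fatou's lemma along $\delta=1/n$, the integrand has a finite lower limit for
almost every $t$. By Lebesgue differentiation and bounded convergence, almost
every $t$ also satisfies
$\delta^{-1}\int_t^{t+\delta}E|\sigma_u-\sigma_t|^2du\to0$. Fix a time $t$ with
both properties, and for $u\in[0,1]$ set
\[
X^\delta_u=\delta^{-1/2}(X_{t+\delta u}-X_t),\qquad
W^\delta_u=\delta^{-1/2}(W_{t+\delta u}-W_t).
\]
Then $\|X^\delta-\sigma_tW^\delta\|_\infty\to0$ in $L^2$. The $\sigma$-algebras
$\sigma(W_{t+u}-W_t:u\leqslant\delta)$ decrease to a trivial one. Hence, for
any random vector $\xi$, the pair $(\xi,W^\delta)$ converges in law to
$(\xi,\widehat W)$, where $\widehat W$ is a Brownian motion independent of
$\xi$. We take $\xi=(1_{\mathcal E},\sigma_t,\zeta_t)$, where $\zeta_t=Z'_t$ if
this derivative exists and $\zeta_t=0$ otherwise.

For $z=(X^i,X^j)$, \eqref{scale} shows that the integrand in \eqref{mean} is
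$E[1_{\mathcal E}\Lambda(X^{\delta,i},X^{\delta,j})]$. As $\Lambda$ is
nonnegative and lower semicontinuous, it follows that
\[
E\big[1_{\mathcal E}\,\Lambda\big((\sigma_t\widehat W)^i,
(\sigma_t\widehat W)^j\big)\big]<\infty.
\]
Where $a_t^{ii}a_t^{jj}>(a_t^{ij})^2$, the path inside $\Lambda$ is,
conditionally on $\xi$, an image of planar Brownian motion under a map as in
\eqref{scale}. By Lemma \ref{wind}, this happens with probability zero on
$\mathcal E$. Thus all principal $2\times2$ minors of the nonnegative matrix
$a_t$ vanish almost surely on $\mathcal E$, so its rank is at most one.

For $z=(X^i,Z)$ we rescale the second coordinate by $\delta^{-1}$, which
\eqref{scale} permits. On $\{\zeta_t\neq0\}$, the path
$u\mapsto\delta^{-1}(Z_{t+\delta u}-Z_t)$ converges uniformly to
$\zeta_t\,\mathrm{id}$. The same argument yields
\[
E\big[1_{\mathcal E\cap\{\zeta_t\neq0\}}\,
\Lambda\big((\sigma_t\widehat W)^i,\zeta_t\,\mathrm{id}\big)\big]<\infty.
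\]
By Lemma \ref{wind}, $P(\mathcal E,\ \zeta_t\neq0,\ a^{ii}_t>0)=0$. We conclude
by Fubini's theorem and by letting $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
(1) Keep $X$ constant after time $1$, and change time by the inverse of
$t+Q_t+|A|_t$. The signature path, its tree-like intervals and $\mu$ are all
carried along by this change. The new process has absolutely continuous drift
and bracket with bounded densities. On an extension of the probability space it
is therefore of the form considered in Proposition \ref{blow}. The value of the
time horizon played no role above, so Lemma \ref{finite} and Proposition
\ref{blow} show that $\mu$ charges no excursion.

The rest of a tree-like interval $[s,t]$ is contained in $\{u:X_u=X_s\}$. By
the occupation times formula \cite[Chapter VI]{RY}, almost surely
$d\langle X^i\rangle$ charges no level set of $X^i$, for any $i$. So this part
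is $\mu$-null too.

(2) If $X$ is not reduced, Lemma \ref{finite} gives rationals with
$\ell(q,r)<\infty$. If $X$ is reduced, $S$ runs monotonically along an arc.
Then $\ell(q,r)$ is the length of $X|_{[q,r]}$, which is infinite because
$Q_r>Q_q$.
\end{proof}

\subsection{From reduced paths to inversion}

Call two paths \emph{equivalent} if they arise from one path by continuous,
nondecreasing, surjective changes of time. It is classical that this happens
exactly when their Fr\'echet distance is zero.

For a path $x$ in $\R^N$, let $\tau_0=0$ and let $\tau_{k+1}$ be the first time
after $\tau_k$ at which $|x-x_{\tau_k}|=1/n$. Let $\mathcal P_n(x)$ be the
finite list of the points $x_{\tau_k}$, followed by the end point of $x$. It is
a Borel function of $x$ which takes the same value on equivalent paths. Let
$\mathcal T^{(n)}(x)$ be obtained from $n\mathcal P_n(x)$ by taking integer
parts of all coordinates. The polygon $\frac1n\mathcal T^{(n)}(x)$ is within
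$(2+\sqrt N)/n$ of $x$ in trajectory.

\begin{lem}\label{inv}
A random weakly geometric $p$-rough path which is almost surely reduced has the
inversion property.
\end{lem}

\begin{proof}
The law of $S$ is carried by the Borel set of reduced signature paths. Two such
paths with the same end point run monotonically along the same arc, so their
projections are equivalent. Hence the countably many level sets of
$\mathcal T^{(n)}$ have disjoint images under the end point map. These images
are analytic, so they can be separated by Borel sets \cite[Section 14]{Ke}.
Thus $\mathcal T^{(n)}(X)$ is almost surely a Borel function of $S_1$.
\end{proof}

It remains to recover the parametrization. For strong Markov processes the
principle that the trajectory determines the clock is due to R. V. Chacon and
B. Jamison \cite{CJ}. We give a direct proof which covers weak solutions. From
now on $\sigma=(V_1,\dots,V_d)$ and $a=\sigma\sigma^T$.

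\begin{lem}\label{clock}
Let $X$ be a weak solution of \eqref{sde} with Borel coefficients. Assume either
that they are locally Lipschitz or that $\sigma$ never vanishes. Then the
inversion property is equivalent to $\mathcal F_1=\mathcal G_1$.
\end{lem}

\begin{proof}
We have $S_1=\Psi(X)$ almost surely for a Borel map $\Psi$, so
$\mathcal G_1\subset\mathcal F_1$. If equality holds, the lists
$\mathcal T^{(n)}(X)$ give the inversion property.

For the converse, call a continuous process $Y$ \emph{intrinsic} if it has a
version $Y_t(x)$ on a Borel set of paths of full measure such that
$Y_t(x)=Y_{t'}(x')$ whenever $x|_{[0,t]}$ and $x'|_{[0,t']}$ are equivalent.
Intrinsic processes form a vector space. Passing to subsequences shows that it
is closed under uniform convergence in probability.

For bounded continuous $f$, the Riemann sums along the times $\tau_k\wedge t$
for $\int_0^tf(X)dX^i$ and $\int_0^tf(X)dQ$ depend only on
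$\mathcal P_n(X|_{[0,t]})$, and they converge uniformly in probability. So these
integrals are intrinsic. By the monotone class theorem this remains true for
bounded Borel $f$. By truncation, the process
\[
\int_0^t\frac{1_{\{\sigma\neq0\}}}{\operatorname{tr}a}(X)\,dQ
+\int_0^t\frac{1_{\{\sigma=0,\,b\neq0\}}\,b}{|b|^2}(X)\cdot dX
\]
is intrinsic. It equals the time spent before $t$ outside the set
$\{\sigma=0,b=0\}$. Let $T$ be the hitting time of that set. Under either
assumption $X$ is constant after $T$, so the process above is $t\wedge T$.

Let $x,x'$ be equivalent paths in the resulting set of full measure, with
hitting times $T,T'$. Then $1\wedge T=1\wedge T'$. For each $t$ there is $t'$
such that $x|_{[0,t]}$ and $x'|_{[0,t']}$ are equivalent, and so
$t'\wedge T'=t\wedge T=t\wedge T'$. Consequently
$x_t=x'_{t'\wedge T'}=x'_t$, that is, $x=x'$.

If the inversion property holds, then on a Borel set of full measure
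$\Psi(x)=\Psi(x')$ forces $x$ and $x'$ to be limits in trajectory of the same
polygons. They are then equivalent, and hence equal. By the Lusin--Souslin
theorem \cite[Section 15]{Ke}, $\Psi$ has a Borel inverse on this set, and
$\mathcal F_1\subset\mathcal G_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (1), Theorem \ref{semi} shows that $X$ is constant on every tree-like
interval, and then so are its iterated integrals. Apply Lemma \ref{inv}. In
(2), $\mu=dQ$ charges every interval, so (1) and Lemma \ref{clock} apply.
\end{proof}

\subsection{Completing the proof for diffusions: finding a track}

Assume the hypotheses of Theorem \ref{main}. Near a point where $\sigma\neq0$,
some diagonal entry of $a$ is positive; to simplify notation we take it to be
$a^{11}$. The field $v=(a^{j1}/a^{11})_j$ is Lipschitz there and $v^1=1$.
Moreover, $\rank a=1$ at a point exactly when $V_\alpha=V_\alpha^1v$ there for
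all $\alpha\geqslant1$.

A track through such a point is locally an integral curve $\gamma$ of $v$,
parametrized so that $\gamma^1(y)=y$. If $V_\alpha(\gamma)=e_\alpha\gamma'$,
then $\nabla_{V_\alpha}V_\alpha=e_\alpha^2\gamma''+e_\alpha e_\alpha'\gamma'$
almost everywhere on $\gamma$. So an integral curve of $v$ is a track if and
only if
\begin{equation}\label{track}
V_\alpha(\gamma)=V^1_\alpha(\gamma)\gamma'\quad(\alpha\geqslant1),\qquad
b(\gamma)=b^1(\gamma)\gamma'+\tfrac12a^{11}(\gamma)\gamma''\quad\text{a.e.}
\end{equation}
In that case $\gamma$ is $C^2$, by the second equation.

\begin{prop}\label{find}
Let $O$ be an open ball with $a^{11}>0$ on $\overline O$, and fix $q<r$. On the
event that $X([q,r])\subset O$ and $\ell(q,r)<\infty$, the process almost surely
meets a track during $[q,r]$.
\end{prop}

\begin{proof}
Extend $v$ from $O$ to a bounded Lipschitz field on $\R^N$ with $v^1\equiv1$.
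Let $\gamma_x$ be its integral curve through $x$, parametrized by the first
coordinate. The map $\varphi(x)=\gamma_x(0)$ is Lipschitz on bounded sets, and
its level sets are the integral curves.

We may condition on $X_q\in O$. Let $\rho$ be the first time $t\geqslant q$ at
which $X_t\notin O$ or
$\int_q^t\sum_\alpha|V_\alpha-V^1_\alpha v|^2(X_u)du>0$. Proposition
\ref{blow}(1), applied to $X$ stopped on leaving $O$, shows that
$\rho\geqslant r$ almost surely on the event in the statement. The process
$Y_t=X_{t\wedge\rho}$, $t\geqslant q$, has bounded It\^o coefficients and
satisfies
\[
dY=v(Y)\,dY^1+1_{\{t<\rho\}}c(Y)\,dt,\qquad c=b-b^1v.
\]

We claim that $Z=\varphi(Y)$ is absolutely continuous. Fix $s\geqslant q$, and
put $\gamma=\gamma_{Y_s}$ and $\Delta_t=Y_t-\gamma(Y^1_t)$. The derivative
$\gamma'=v(\gamma)$ has a deterministic Lipschitz constant. The It\^o--Tanaka
formula, applied conditionally on $\mathcal H_s$, gives
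\begin{equation}\label{delta}
\Delta_t=\int_s^t\big(v(Y)-v(\gamma(Y^1))\big)dY^1
+\int_s^t1_{\{u<\rho\}}\big(c(Y)-\tfrac12a^{11}(Y)\gamma''(Y^1)\big)du.
\end{equation}
Hence $E|\Delta_t|^2\leqslant C\int_s^tE|\Delta_u|^2du+C(t-s)^2$, and
Gronwall's lemma gives $E|\Delta_t|^2\leqslant C(t-s)^2$. Since
$Z_s=\varphi(\gamma(Y_t^1))$, we get
\[
E|Z_t-Z_s|^2\leqslant C(t-s)^2.
\]
The sums $\sum_k|Z_{t_{k+1}}-Z_{t_k}|^2/(t_{k+1}-t_k)$ over the dyadic
partitions of $[q,r]$ increase under refinement and have bounded expectations.
So almost surely $Z\in W^{1,2}([q,r])$, which proves the claim.

Apply Proposition \ref{blow}(2) to $Y$ and to each coordinate of $Z$. On the
event in the statement, $Z$ is constant on $[q,r]$. Thus $X=\gamma(X^1)$ on
$[q,r]$, where now $\gamma=\gamma_{X_q}$. By \eqref{delta} with $s=q$, the
function $g=c(\gamma)-\frac12a^{11}(\gamma)\gamma''$ satisfies $g(X^1_u)=0$ for
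almost every $u\in[q,r]$.

The local time of $X^1$ over $[q,r]$ is right continuous in the space variable
\cite[Chapter VI]{RY} and is not identically zero. It is therefore positive on
an open interval $J\subset X^1([q,r])$. By the occupation times formula, $g=0$
almost everywhere on $J$. The first equation in \eqref{track} holds on $J$
because $\rho\geqslant r$. So $\gamma(J)$ is a track, and $X$ visits it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{inv} and \ref{clock} give
(b)$\Rightarrow$(c)$\Leftrightarrow$(d).

(a)$\Rightarrow$(b). Discard the null sets of Lemma \ref{finite} and of
Proposition \ref{find}, for all rational times, rational balls and choices of
the coordinate. Suppose that $(s,t)$ is an excursion. If $\sigma(X_u)\neq0$ for
some $u\in(s,t)$, these two results show that $X$ meets a track before time
$t$, contrary to (a). So $\sigma(X)=0$ and $X'=b(X)$ on $(s,t)$.

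By the shuffle identity, the integral over $[s,t]$ of a polynomial one-form is
a linear combination of coordinates of $S_{s,t}$ of positive degree. It
therefore vanishes. Approximating $b$ uniformly on $X([s,t])$ by polynomials,
we obtain
\[
\int_s^t|b(X_u)|^2du=\int_s^tb(X)\cdot dX=0.
\]
Thus $X$ and $S$ are constant on $[s,t]$, a contradiction.

(d)$\Rightarrow$(a). Let $x\in D$, and choose $\gamma$ satisfying \eqref{track}
on a compact interval $I$ with $x^1$ in its interior and $\gamma(x^1)=x$. Solve
\[
d\xi=\sum_\alpha V^1_\alpha(\gamma(\xi))\,dW^\alpha+b^1(\gamma(\xi))\,dt,
\qquad\xi_0=x^1,
\]
until $\xi$ reaches $\partial I$. By It\^o's formula and uniqueness,
$\gamma(\xi)$ is the solution $X^x$ of \eqref{sde} started from $x$, up to that
time. By It\^o's formula again and induction on the level, its signature
$S^x_t$ is then the signature of $\gamma$ run from $x^1$ to $\xi_t$.

The set $D$ is a countable union of compact sets. Indeed, for a rational ball
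$O$ as above and $n\geqslant1$, it is a closed condition on $x$ that $\gamma_x$
stays in $\overline O$ and satisfies \eqref{track}, in integrated form, on
$[x^1-1/n,x^1+1/n]$. Suppose that (a) fails. Then $X$ hits one of these compact
sets before time $1$ with positive probability. By the strong Markov property
and the last paragraph, it then stays in $D$ for a while. Hence
$P(X_q\in D)>0$ for some rational $q<1$.

Let $\delta=(1-q)/2$. If (d) held, we would have $X^1_{q+\delta}=F(S_1)$ almost
surely for a Borel function $F$. Condition on $\mathcal H_q$ and use Chen's
identity. This gives $x\in D$ and $g\in\mathbb T$ such that the first
coordinate of $X^x_\delta$ equals $F(g\otimes S^x_{2\delta})$ almost surely. So
on the event that $\xi$ does not reach $\partial I$ by time $2\delta$, the
variable $\xi_\delta$ is a Borel function of $\xi_{2\delta}$.

This event has positive probability, since $\xi$ is a nondegenerate scalar
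diffusion. Moreover, $\xi$ killed at $\partial I$ has transition densities
\cite[Section 4.11]{IM}. Thus the law of $(\xi_\delta,\xi_{2\delta})$ on this
event is absolutely continuous, and it cannot be carried by a graph. This
contradiction completes the proof.
\end{proof}

\begin{rem}\label{example}
There is a planar semimartingale which has nonconstant tree-like pieces in
every interval, yet stays on no $C^1$ arc during any interval. The construction
is suggested by the Brownian snake; compare \cite{DS}. Let $W$ be a real
Brownian motion, and put
\[
m_{s,t}=\min_{[s,t]}W,\qquad Y_t=\int_0^t(W_t-m_{s,t})\,ds,\qquad X=(W,Y).
\]
Then $Y_t=\int_0^ts\,dW_s+\int_0^t(W_s-m_{s,t})ds$, and the last term increases
in $t$. So $X$ is a continuous semimartingale with covariance
$(1,t)\otimes(1,t)\,dt$. It\^o's formula gives
\[
\tfrac12(W_t-m_{s,t})^2=\int_s^t(W_u-m_{s,u})\,dW_u+\tfrac12(t-s),
\]
and integrating in $s$ yields
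\[
\int_0^tY\circ dW=\frac12\int_0^t(W_t-m_{s,t})^2ds.
\]
It follows that $W$, $Y$ and $\int Y\circ dW$ take the same values at any two
times $u<v$ with $W_u=W_v=m_{u,v}$. On such an interval the level two lift of
$X$ therefore factors through the real tree coded by $W$ (see \cite{LG}), and
$S_u=S_v$ by (T2). Every interval contains such a pair $u<v$.

If $X$ stayed on an embedded $C^1$ arc during some interval, its covariance
would force the tangent at $X_t$ to be parallel to $(1,t)$ throughout that
interval. This is incompatible with $X_u=X_v$.
\end{rem}

\subsection{Fractional noise: a transversality argument}

We now prove Theorem \ref{fbm}. Fix $\eta\in(1/4,H)$ with $2\eta>H$, and put
$\theta=\min(2\eta,1)>H$. We use the following standard facts
\cite[Chapters 10, 11 and 15]{FV}. The process $B$ has a canonical geometric
$\eta$-H\"older lift $\mathbf B$. A path $h$ with $h_0=0$ and
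$h'\in C_c^\infty((0,1);\R^d)$ lies in the Cameron--Martin space, and the
translate $T_h\mathbf B$ has a law equivalent to that of $\mathbf B$. Solutions
driven by $T_h\mathbf B$ depend smoothly on $h$ in any finite dimensional space
of such paths, with locally bounded $\eta$-H\"older norms.

The next lemma is the Doob--Meyer principle of P. Friz and A. Shekhar
\cite{FS}, in the form we need.

\begin{lem}\label{dm}
Almost surely the following holds. Let $y$ solve a rough differential equation
$dy=\sum_\alpha\mathcal V_\alpha(y)dB^\alpha+\mathcal V_0(y)dt$ with smooth
fields on an interval, and let $G$ be a smooth function.

(1) At almost every time at which $G(y)$ is differentiable,
$\mathcal V_\alpha G(y)=0$ for all $\alpha\geqslant1$.

(2) If $\mathcal V_\alpha G(y)\equiv0$ for all $\alpha\geqslant1$, then
$\frac d{dt}G(y)=\mathcal V_0G(y)$.

(3) If $G(y)$ is constant, then $\mathcal V_\beta G(y)\equiv0$ for all
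$\beta\geqslant0$.
\end{lem}

\begin{proof}
Fix $t$. The matrix with columns $\delta^{-H}(B_{t+j\delta}-B_t)$,
$1\leqslant j\leqslant d$, is almost surely invertible, and its law does not
depend on $\delta$. So its least singular value, multiplied by
$\delta^{H-\theta}$, tends to infinity in probability. By Fubini's theorem,
almost surely, for almost every $t$ and all $e\neq0$,
\[
\limsup_{\delta\downarrow0}\delta^{-\theta}|e\cdot(B_{t+\delta}-B_t)|=\infty.
\]
The increment of $G(y)$ over $[t,t+\delta]$ is
$\sum_\alpha\mathcal V_\alpha G(y_t)(B^\alpha_{t+\delta}-B^\alpha_t)
+O(\delta^\theta)$, and (1) follows.

In (2), repeated use of (1) and continuity show that
$\mathcal V_{\alpha_1}\cdots\mathcal V_{\alpha_k}G(y)\equiv0$ for all
$\alpha_1,\dots,\alpha_k\geqslant1$. The Euler expansion of the increment then
reduces to $\mathcal V_0G(y_t)\delta+o(\delta)$. Finally, (3) follows from (1)
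and (2).
\end{proof}

For a compactly supported smooth one-form $\phi$, let
$I_{s,t}(\phi)=\int_s^t\phi(dX)$. By polynomial approximation, this vanishes
whenever $[s,t]$ is tree-like (see \cite[Section 4.1]{BGLY}). As in
\cite{GQ,GW}, we regard it as the increment of the last coordinate for the
equation on $\R^{N+1}$ with fields
$\widetilde V_\beta=(V_\beta,\phi\cdot V_\beta)$. Write $D_h$ for the derivative
with respect to translation by $h$.

\begin{lem}\label{rank}
Almost surely, for every tree-like interval $[s,t]$, the bilinear form
$(\phi,h)\mapsto D_hI_{s,t}(\phi)$ has rank less than $8$.
\end{lem}

\begin{proof}
Fix $\phi_1,\dots,\phi_8$ and $h_1,\dots,h_8$. For $w\in\R^8$ let
$F(w,s,t)=(I_{s,t}(\phi_i))_{i\leqslant8}$, computed with the driver
$T_{w\cdot h}\mathbf B$, where $w\cdot h=\sum_jw_jh_j$. Let
$\mathcal N(\mathbf B)$ be the set of $w$ for which there is a pair $(s,t)$ with
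$F(w,s,t)=0$ and $\partial_wF(w,s,t)$ invertible. Near such a zero, any two
zeros of $F$ satisfy
\[
|w-w'|\leqslant C(|s-s'|+|t-t'|)^\eta.
\]
Hence $\mathcal N(\mathbf B)$ is covered by countably many $\eta$-H\"older
images of subsets of $[0,1]^2$. Its Hausdorff dimension is at most $2/\eta<8$,
so it is Lebesgue null.

Now $w\in\mathcal N(\mathbf B)$ if and only if
$0\in\mathcal N(T_{w\cdot h}\mathbf B)$. By Fubini's theorem this event has
probability zero for some $w$. By equivalence of laws,
$P(0\in\mathcal N(\mathbf B))=0$. Thus almost surely
$\det(D_{h_j}I_{s,t}(\phi_i))=0$ for all tree-like $[s,t]$. We let the $\phi_i$
and $h_j$ range over countable dense families and use the continuity of the
form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fbm}]
Work outside the null sets of the last two lemmas, and let $[s,t]$ be tree-like
with $s<t$. Let $p_u=(\bar p_u,1)$ be the last row of the Jacobian of the flow
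on $\R^{N+1}$ from time $u$ to time $t$. The covector $\bar p_u\in\R^N$ is
linear in $\phi$. We use two standard identities (see \cite{CF,GW}). If $h'$ is
supported in $[s,t]$, and $U$ is a smooth field on $\R^{N+1}$ independent of the
last coordinate, then
\begin{gather*}
D_hI_{s,t}(\phi)=\sum_{\alpha\geqslant1}\int_s^t
p_u\cdot\widetilde V_\alpha(X_u)\,dh^\alpha_u,\\
d\big(p_u\cdot U(X_u)\big)=\sum_{\alpha\geqslant1}
p_u\cdot[\widetilde V_\alpha,U](X_u)\,dB_u^\alpha
+p_u\cdot[\widetilde V_0,U](X_u)\,du.
\end{gather*}
By Lemma \ref{rank}, there is a space of forms $\phi$ of finite codimension for
which $p_u\cdot\widetilde V_\alpha(X_u)=0$ for all $u\in[s,t]$ and
$\alpha\geqslant1$. For these forms, Lemma \ref{dm}(3) and induction give
\[
p_u\cdot\big((\operatorname{ad}\widetilde V_\alpha)^k\widetilde V_\beta\big)(X_u)=0
\qquad(k\geqslant1,\ \alpha\geqslant1,\ \beta\geqslant0).
\]
Fix $u,\alpha,\beta$ and put $x=X_u$. Let $\psi_k(\phi)$ be the last component
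of $(\operatorname{ad}\widetilde V_\alpha)^k\widetilde V_\beta$. If we also
impose $\bar p_u=0$, we see that all the linear functionals
$\phi\mapsto\psi_k(\phi)(x)$ vanish on one space of finite codimension. They are
therefore linearly dependent.

With $U_k=(\operatorname{ad}V_\alpha)^kV_\beta$ we have
\[
\psi_1=V_\alpha(\phi\cdot V_\beta)-V_\beta(\phi\cdot V_\alpha),\qquad
\psi_{k+1}=V_\alpha\psi_k-U_k(\phi\cdot V_\alpha).
\]
So $\psi_k$ is a differential operator in $\phi$ of order at most $k$, equal to
$V_\alpha^{k-1}\psi_1$ up to terms of lower order. Suppose that $V_\alpha(x)$
and $V_\beta(x)$ are linearly independent. Choose affine functions $y_1,y_2$
vanishing at $x$ whose differentials are dual to these vectors. For
$\phi=y_1^k\,dy_2$ near $x$, we find $\psi_j(\phi)(x)=0$ for $j<k$ and
$\psi_k(\phi)(x)=k!$. This contradicts the linear dependence. Hence
\begin{equation}\label{parallel}
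V_\alpha\wedge V_\beta=0\ \text{ on }X([s,t])\qquad
(\alpha\geqslant1,\ \beta\geqslant0).
\end{equation}

Suppose first that $V_\alpha(X_u)\neq0$ for some $u\in(s,t)$ and
$\alpha\geqslant1$. Take local coordinates $(y^1,\dots,y^N)$ in which
$V_\alpha=\partial/\partial y^1$. By \eqref{parallel}, near time $u$ we have
$V_\beta y^j(X)=0$ for all $\beta\geqslant0$ and $j\geqslant2$. By Lemma
\ref{dm}, $y^j(X)$ is constant there for $j\geqslant2$, while $y^1(X)$ is not.
So $X$ sweeps out a segment of a $y^1$-line, and by \eqref{parallel} the
interior of this segment is a track.

Otherwise all $V_\alpha$ with $\alpha\geqslant1$ vanish on $X([s,t])$. Lemma
\ref{dm}(2) then gives $0=I_{s,t}(\phi)=\int_s^t\phi\cdot V_0(X_u)du$. Taking
$\phi=V_0^T$ near $X([s,t])$ shows that $V_0$ vanishes there too. Thus $X$ rests
at a common zero of the fields, and $S$ is constant on $[s,t]$. We have proved
that $X$ is reduced if it avoids $D$ before time $1$.

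Conversely, let $X_u$ lie on a track for some $u<1$. The track is a smooth
curve $\gamma$, to which the equation restricts. By uniqueness, $X=\gamma(\xi)$
on some interval $[u,u+\varepsilon]$, where $\xi$ solves the restricted scalar
equation. On this interval $S_{v,v'}$ is the signature of $\gamma$ run from
$\xi_v$ to $\xi_{v'}$, since this holds for smooth drivers and passes to the
limit. By Lemma \ref{dm}(1), $\xi$ is almost nowhere differentiable, so it is
not monotone. Hence there are $v<v'$ with $\xi_v=\xi_{v'}$ and $\xi$
nonconstant in between, and $X$ is not reduced. The last assertion of the
theorem follows from Lemma \ref{inv}.
\end{proof}

\end{document}
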